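# Fat extensions as atlases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Obster's theorem that VB-groupoids and fat extensions form equivalent categories. A fat extension is treated as an atlas of a VB-groupoid. Its arrows are the charts, and its identity morphism supplies the transition functions. A single comparison of coefficients then proves both that the charts glue and that the two notions of morphism agree. No separate argument is needed to recover a fat extension from the glued VB-groupoid.

## Introduction

A VB-groupoid $E$ over a Lie groupoid $G$ has a fat groupoid $\widehat E$, introduced by Gracia-Saz and Mehta [GSM17]. It acts on the core complex of $E$, and for $E=TG$ it is the groupoid of $1$-jets of bisections. Obster [Obs26] axiomatised this structure under the name *fat extension*. His main theorem [Obs26, Theorem 7.13] says that

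$$\{\text{VB-groupoids over }G\}\longrightarrow\{\text{Fat extensions of }G\},\qquad E\mapsto\widehat E,$$

is an equivalence of categories. The purpose of this note is to simplify the proof.

The proof in [Obs26], the only one we know, treats objects and morphisms separately. From a fat extension $F$ it builds a VB-groupoid $V(F)$, by dividing a semidirect product by a normal subgroupoid. It then inverts a map from $F$ to the fat groupoid of $V(F)$ by adjusting representatives (Section 4.2 there). The conjugation axiom, the axioms of a morphism and compatibility with composition are checked one at a time inside VB-groupoids (Proposition 3.15, Lemmas 7.3–7.5 and Proposition 7.12). The converse checks, needed for fullness, are only indicated.

Here the statement about objects is deduced from the one about morphisms, applied to identities. This removes the quotient by a normal subgroupoid and the reconstruction argument. The interchange law enters in one computation, and the axioms of a morphism are obtained together with their converse. We use no cleavages, no representations up to homotopy and no result of [Obs26].

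Several ingredients are borrowed. The fat groupoid and its representations come from [GSM17]. The definitions, the set underlying $V(F)$, formula (5.1) and its matrix form come from [Obs26]. A related associated bundle construction is due to Cattafi and Garmendia [CG26]. Reading off the axioms of a morphism from coefficients is how del Hoyo and Ortiz treat split VB-groupoids [dHO20, Theorem 2.7]. Proving an equivalence by means of a relation between objects is a standard device; compare [Mak96]. What we add is the use of an *abstract* fat extension as an atlas, which lets one lemma serve for both objects and morphisms.

### Description of the work

An arrow $a\in\widehat E$ over $g\in G$ splits the fibre $E_g$ as $C_{tg}\oplus V_{sg}$, where $C\to V$ is the core complex. We think of this splitting as a chart. In such charts $E$ looks like a semidirect product, and a VB-groupoid map looks like a triangular matrix.

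- Section 1 fixes notation and recalls the definitions.
- Section 2 determines when triangular matrices preserve products (Lemma 2.1), and defines atlases.
- Section 3 shows that $\widehat E$ is an atlas of $E$.
- Section 4 shows that every fat extension is an atlas of some VB-groupoid.
- Section 5 describes VB-groupoid maps in arbitrary atlases and deduces the equivalence (Theorem 5.2).

## 1. Notation for VB-groupoids and fat extensions

Fix a Lie groupoid $G\rightrightarrows M$. The product $gg'$ is defined when $sg=tg'$. Vector bundles have constant rank.

### 1.1. VB-groupoids

A *VB-groupoid* over $G$ is a Lie groupoid $E\rightrightarrows V$, where $E\to G$ and $V\to M$ are vector bundles and the structure maps are vector bundle maps over those of $G$. Additivity of the product is called the *interchange law*. Since $s$ and $t$ are submersions, the linear maps $s_g:E_g\to V_{sg}$ and $t_g:E_g\to V_{tg}$ are onto.

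The *core complex* is $\partial=t|_C:C\to V$, where $C=\ker s|_M$. Right translation $c\mapsto c\cdot0_g$ is a linear isomorphism $C_{tg}\to\ker s_g$.

A *VB-groupoid map* is a groupoid map that is also a vector bundle map over the identity of $G$. For other base maps, see Remark 5.4.

### 1.2. Fat extensions

For a vector bundle map $\partial:C\to V$ over $M$, consider the bundle of Lie groups

$$\mathrm H=\{k\in\operatorname{Hom}(V,C)\mid 1+\partial k\text{ is invertible}\},\qquad k\cdot l=k+l+k\partial l .$$

When an arrow of a groupoid appears in a composition of linear maps, it stands for the map by which it acts.

**Definition 1.1** ([Obs26, Definition 3.16]). A *fat extension* of $G$ over $\partial:C\to V$ is an exact sequence of Lie groupoids over $M$,

$$1\to \mathrm H\xrightarrow{\ \iota\ }F\xrightarrow{\ \pi\ }G\to1,$$

together with representations of $F$ on $C$ and $V$ that commute with $\partial$, such that:

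- **(F1)** $\iota(k)$ acts by $1+k\partial$ on $C$ and by $1+\partial k$ on $V$;
- **(F2)** $a\,\iota(k)\,a^{-1}=\iota(aka^{-1})$ for all $a\in F$ and $k\in\mathrm H_{sa}$.

Exactness means that $\pi$ is a surjective submersion and that $\iota$ is an isomorphism onto its kernel. Write $F_g=\pi^{-1}(g)$. For $a,b\in F_g$ there is a unique $k$ with $b=\iota(k)a$, and we put

$$h(a,b)=ka:\ V_{sg}\to C_{tg}.$$

This depends smoothly on $(a,b)$.

Given fat extensions $F_1$ and $F_2$, a *pair* $(f,\varphi)$ will mean the following data:

- vector bundle maps $C_1\to C_2$ and $V_1\to V_2$ over $M$, both written $\varphi$;
- linear maps $f(a,b):V_{1,sg}\to C_{2,tg}$ depending smoothly on $(a,b)\in F_1\times_GF_2$, where $g=\pi a=\pi b$.

**Definition 1.2** ([Obs26, Definitions 7.6 and 7.9]). A pair is *invariant* if, for all $(a,b)$ and $(\tilde a,\tilde b)$ over the same arrow of $G$,

$$f(\tilde a,\tilde b)-f(a,b)=h(b,\tilde b)\varphi-\varphi\, h(a,\tilde a).\tag{I}$$

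It is *multiplicative* if

- **(M1)** $\partial\varphi=\varphi\partial$;
- **(M2)** $\partial f(a,b)=b\varphi-\varphi a$ on $V_1$;
- **(M3)** $f(a,b)\partial=b\varphi-\varphi a$ on $C_1$;
- **(M4)** $f(aa',bb')=f(a,b)a'+b\,f(a',b')$.

A *morphism* $F_1\to F_2$ is an invariant multiplicative pair. The identity morphism is $(h,1)$. The composite of $(f,\varphi):F_1\to F_2$ and $(f',\varphi'):F_2\to F_3$ is $(f'',\varphi'\varphi)$, where

$$f''(a_1,a_3)=f'(a_2,a_3)\varphi+\varphi' f(a_1,a_2)\tag{1.1}$$

for any $a_2\in F_2$ over the same arrow of $G$.

We do not assume that these rules define a category. This will follow from the proof.

**Remark 1.3.** In [Obs26] the left side of (I) is printed with the opposite sign. This is a misprint: applied to the identity $(h,1)$ with $a=\tilde a=b$, that sign would force $h=0$. The maps $f_\Phi$ of [Obs26, (7.1)] satisfy (I) as written here.

## 2. Fat extensions as atlases

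### 2.1. The semidirect product

For a fat extension $F$, let $S(F)$ be the manifold of triples $(c,a,v)$ with $a\in F$, $c\in C_{ta}$ and $v\in V_{sa}$. It is a groupoid over $V$, with

$$\begin{gathered}s(c,a,v)=v,\qquad t(c,a,v)=\partial c+av,\\ (c,a,\partial c'+a'v)\cdot(c',a',v)=(c+ac',aa',v).\end{gathered}\tag{2.1}$$

Indeed, it is the action groupoid of $C\rtimes F$ acting on $V$ by the affine maps $v\mapsto\partial c+av$. Its units are $(0,1,v)$, and the inverse of $(c,a,v)$ is $(-a^{-1}c,a^{-1},\partial c+av)$.

Let $(f,\varphi)$ be any pair from $F_1$ to $F_2$. For $(a,b)\in F_1\times_GF_2$, define a map on the triples with middle entry $a$ by

$$T_{a,b}(c,a,v)=(\varphi c-f(a,b)v,\ b,\ \varphi v).$$

Clearly $sT_{a,b}=\varphi s$.

**Lemma 2.1.** *The pair $(f,\varphi)$ is multiplicative if and only if the maps $T_{a,b}$ preserve targets and products, that is,*

$$t\,T_{a,b}(x)=\varphi(tx),\qquad T_{a,b}(x)\cdot T_{a',b'}(x')=T_{aa',bb'}(x\cdot x').$$

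*Here $(a,b)$ and $(a',b')$ range over composable arrows of $F_1\times_GF_2$, and $x,x'$ over composable triples with middle entries $a,a'$.*

*Proof.* For $x=(c,a,v)$, the two sides of the first identity differ by

$$(\partial\varphi-\varphi\partial)\,c+\big(b\varphi-\varphi a-\partial f(a,b)\big)\,v .$$

This vanishes identically if and only if (M1) and (M2) hold. In that case the product in the second identity is defined.

Take $x=(c,a,\partial c'+a'v)$ and $x'=(c',a',v)$. Both sides of the second identity end in $(bb',\varphi v)$, and their first entries differ by

$$\big(b\varphi-\varphi a-f(a,b)\partial\big)\,c'+\big(f(aa',bb')-f(a,b)a'-b\,f(a',b')\big)\,v .$$

This vanishes identically if and only if (M3) and (M4) hold. ∎

### 2.2. Changes of chart

The next lemma amounts to saying that the identity $(h,1)$ is a morphism.

**Lemma 2.2.** *For $a,b,\tilde b\in F_g$ we have $h(a,b)+h(b,\tilde b)=h(a,\tilde b)$. Moreover, $(h,1)$ is multiplicative.*

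*Proof.* Write $b=\iota(k)a$ and $\tilde b=\iota(l)b$. Then

$$h(a,\tilde b)=(l\cdot k)a=ka+l(1+\partial k)a=h(a,b)+h(b,\tilde b).$$

Condition (M1) is trivial, and (M2) and (M3) restate (F1). For (M4), let $b'=\iota(k')a'$. Then $ba'=\iota(k)aa'$, and $bb'=\iota(bk'b^{-1})ba'$ by (F2). Hence

$$h(aa',bb')=h(aa',ba')+h(ba',bb')=h(a,b)a'+b\,h(a',b').\qquad∎$$

**Definition 2.3.** Let $E$ be a VB-groupoid with core complex $C\to V$. An *atlas* of $E$ is a fat extension $F$ over $C\to V$, together with a smooth groupoid map

$$S(F)\to E,\qquad (c,a,v)\mapsto[c,a,v],$$

which is the identity on $V$ and satisfies:

- **(A1)** for $a\in F_g$, the *chart* $(c,v)\mapsto[c,a,v]$ is a linear isomorphism $C_{tg}\oplus V_{sg}\to E_g$, and $[c,1,0]=c$;
- **(A2)** $[c,a,v]=[c-h(a,b)v,\,b,\,v]$ for all $a,b\in F_g$.

In any atlas, for $a\in F_g$,

$$[c,a,0]=[c,1,0]\cdot[0,a,0]=c\cdot0_g.\tag{2.2}$$

## 3. From VB-groupoids to fat extensions

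Let $E$ be a VB-groupoid. Its *fat groupoid* $\widehat E$ consists, over $g\in G$, of the linear maps $V_{sg}\to E_g$, written $v\mapsto a\langle v\rangle$, with $s(a\langle v\rangle)=v$ and with $v\mapsto t(a\langle v\rangle)$ invertible. The actions, product, units and inverses are defined by

$$\begin{gathered}av=t(a\langle v\rangle),\qquad (ac)\cdot0_g=a\langle\partial c\rangle\cdot c,\\ (aa')\langle v\rangle=a\langle a'v\rangle\cdot a'\langle v\rangle,\qquad 1\langle v\rangle=1_v,\qquad a^{-1}\langle av\rangle=a\langle v\rangle^{-1}.\end{gathered}$$

For $k\in\mathrm H$, put $\iota(k)\langle v\rangle=1_v+kv$.

**Proposition 3.1.** *The groupoid $\widehat E$ is a fat extension, and $[c,a,v]=c\cdot0_g+a\langle v\rangle$ makes it an atlas of $E$.*

*Proof.* We first recall why $\widehat E$ is a Lie groupoid acting on $C\to V$. It is open in the affine bundle over $G$ of right inverses of the maps $s_g$. It meets every fibre, because $\ker s_g$ and $\ker t_g$ have equal dimension and hence a common complement. So $\pi:\widehat E\to G$ is a surjective submersion.

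The formulas above are smooth, and the groupoid axioms follow from those of $E$. Applying $t$ to the definitions gives $(aa')v=a(a'v)$ and $\partial(ac)=a\partial c$. Units act trivially, and $(aa')c=a(a'c)$ because

$$(aa')\langle\partial c\rangle\cdot c=a\langle\partial(a'c)\rangle\cdot(a'c)\cdot0_{g'}=a(a'c)\cdot0_{gg'}.$$

Next, (A1) holds because $a$ splits $s_g$. The element $[c,a,v]$ has source $v$ and target $\partial c+av$. By the interchange law,

$$\begin{aligned}[c,a,\partial c'+a'v]\cdot[c',a',v]&=\big(c\cdot0_g+a\langle\partial c'\rangle+a\langle a'v\rangle\big)\cdot\big(0_{g'}+c'\cdot0_{g'}+a'\langle v\rangle\big)\\&=c\cdot0_{gg'}+(ac')\cdot0_{gg'}+(aa')\langle v\rangle\\&=[c+ac',aa',v].\end{aligned}$$

Thus the brackets obey (2.1), and the remaining axioms are special cases of this rule.

The elements of $\widehat E$ over units are exactly the maps $\iota(k)\langle v\rangle=[kv,1,v]$ with $k\in\mathrm H$, and $\iota(k)$ acts on $V$ by $1+\partial k$. The product rule gives

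$$\iota(k)c=c+k\partial c,\qquad(\iota(k)a)\langle v\rangle=[kav,a,v],\qquad(a\,\iota(k))\langle v\rangle=[akv,a,v].$$

The first identity completes (F1). The second gives (A2), and for $a=\iota(l)$ it gives $\iota(k)\iota(l)=\iota(k\cdot l)$. Comparing the second and third gives $a\,\iota(k)=\iota(aka^{-1})a$, which is (F2). ∎

## 4. From fat extensions to VB-groupoids

**Proposition 4.1.** *Every fat extension $F$ is an atlas of some VB-groupoid.*

*Proof.* On $S(F)$, declare

$$(c,a,v)\sim(c-h(a,b)v,\,b,\,v)\qquad\text{whenever }\pi a=\pi b.$$

By the additivity of $h$, this is an equivalence relation. A class over $g$ contains exactly one triple with any prescribed middle entry in $F_g$. Let $E$ be the set of classes $[c,a,v]$.

A local section of $\pi$ over $U\subset G$ identifies $E|_U$ with $(t^*C\oplus s^*V)|_U$. For two sections $\sigma,\sigma'$, the transition map is the smooth shear $(c,v)\mapsto(c-h(\sigma,\sigma')v,v)$. So $E\to G$ is a vector bundle, and $S(F)\to E$ is smooth.

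The relation is $x\sim T_{a,b}(x)$, where $T$ is formed from the pair $(h,1)$. By Lemmas 2.1 and 2.2, it respects sources, targets and products. These therefore descend to $E$. Composable strings in $E$ lift to composable strings in $S(F)$, so $E\rightrightarrows V$ inherits the groupoid axioms.

In the local trivialisations, the structure maps of $E$ are those of $S(F)$ followed by $S(F)\to E$. They are therefore smooth and linear. The source map $(g,c,v)\mapsto v$ is a submersion, and by inversion so is the target map. Hence $E$ is a VB-groupoid. Finally, $c\mapsto[c,1,0]$ identifies $\partial:C\to V$ with its core complex, and (A1) and (A2) hold by construction. ∎

## 5. Functorial aspects

We now describe VB-groupoid maps in charts. The atlases are arbitrary, and need not be those of Section 3.

**Proposition 5.1.** *Let $F_1$ and $F_2$ be atlases of $E_1$ and $E_2$. The formula*

$$\Phi[c,a,v]=[\varphi c-f(a,b)v,\ b,\ \varphi v]\tag{5.1}$$

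*gives a bijection between VB-groupoid maps $\Phi:E_1\to E_2$ and morphisms $(f,\varphi):F_1\to F_2$. These bijections respect identities and composition.*

*Proof.* Consider the vector bundle maps $\Phi:E_1\to E_2$ over $G$ that satisfy

$$s\Phi=\varphi s,\qquad\Phi(c\cdot0_g)=(\varphi c)\cdot0_g$$

for some, necessarily unique, bundle maps $\varphi$ on $V_1$ and $C_1$. Every VB-groupoid map is of this kind. By (2.2), these conditions say that the matrix of $\Phi_g$ in the charts $a$ and $b$ has the form

$$\begin{pmatrix}\varphi&-f(a,b)\\0&\varphi\end{pmatrix},$$

which is (5.1). The entry $f$ is smooth because the charts are.

Conversely, a smooth family of such matrices comes from a single fibrewise linear map precisely when it obeys the rule for a change of charts. By (A2), that rule is

$$\begin{pmatrix}\varphi&-f(\tilde a,\tilde b)\\0&\varphi\end{pmatrix}\begin{pmatrix}1&-h(a,\tilde a)\\0&1\end{pmatrix}=\begin{pmatrix}1&-h(b,\tilde b)\\0&1\end{pmatrix}\begin{pmatrix}\varphi&-f(a,b)\\0&\varphi\end{pmatrix},$$

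which is (I). The resulting map is smooth, as one sees along local sections of $F_1\to G$ and $F_2\to G$. So the bundle maps under consideration correspond bijectively to invariant pairs.

Formula (5.1) reads $\Phi[x]=[T_{a,b}(x)]$. The brackets preserve sources, targets and products, and each chart is bijective. Hence $\Phi$ preserves targets and products if and only if the maps $T_{a,b}$ do. By Lemma 2.1, $\Phi$ is therefore a groupoid map if and only if $(f,\varphi)$ is multiplicative.

When the two atlases coincide, (A2) says that the identity map corresponds to $(h,1)$. Multiplying two of the triangular matrices gives (1.1). ∎

Together with Proposition 4.1, this shows that the composition (1.1) is well defined, associative and unital. So fat extensions form a category, and we can prove Obster's theorem.

**Theorem 5.2.** *For a VB-groupoid map $\Phi$, let $\varphi$ be the induced map of core complexes, and put*

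$$f_\Phi(a,b)v=\big(b\langle\varphi v\rangle-\Phi(a\langle v\rangle)\big)\cdot0_{g^{-1}}.$$

*Then $E\mapsto\widehat E$, $\Phi\mapsto(f_\Phi,\varphi)$ is an equivalence from the category of VB-groupoids over $G$ to the category of fat extensions of $G$.*

*Proof.* For the atlases of Proposition 3.1, setting $c=0$ in (5.1) gives $f=f_\Phi$. By Proposition 5.1, the assignment is a fully faithful functor.

Let $F$ be a fat extension. By Proposition 4.1 it is an atlas of some $E$, and $\widehat E$ is a second atlas of $E$. By Proposition 5.1, the identity of $E$ yields morphisms $F\to\widehat E$ and $\widehat E\to F$. Both composites correspond to the identity of $E$, so they are identity morphisms. Thus $F\cong\widehat E$, and the functor is essentially surjective. ∎

**Remark 5.3.** The theorem does not require an isomorphism of the underlying Lie groupoids, but one is at hand. If $F$ is an atlas of $E$, then $a\mapsto(v\mapsto[0,a,v])$ is a smooth groupoid map $F\to\widehat E$ over $G$. It intertwines the representations by (2.1) and (2.2), and it is the identity on $\mathrm H$ by (A2). As a map of principal $\mathrm H$-bundles over $G$, it is a diffeomorphism. This is the isomorphism of [Obs26, Proposition 4.5].

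**Remark 5.4.** The base groupoid may be allowed to vary, as in [Obs26, Remark 7.1]. For morphisms over $\psi:G_1\to G_2$, let $\varphi$ cover the base map of $\psi$, and define $f$ on the pairs $(a,b)$ with $\pi b=\psi(\pi a)$. Lemma 2.1, Proposition 5.1 and Theorem 5.2 then hold with the same proofs, after replacing $g$ by $\psi(g)$ on the target side.

## References

[CG26] F. Cattafi and A. Garmendia, *PB-groupoids vs VB-groupoids*, Rev. Mat. Iberoam. **42** (2026), 345–392.

[dHO20] M. del Hoyo and C. Ortiz, *Morita equivalences of vector bundles*, Int. Math. Res. Not. **2020**, no. 14, 4395–4432.

[GSM17] A. Gracia-Saz and R. A. Mehta, *VB-groupoids and representation theory of Lie groupoids*, J. Symplectic Geom. **15** (2017), 741–783.

[Mak96] M. Makkai, *Avoiding the axiom of choice in general category theory*, J. Pure Appl. Algebra **108** (1996), 109–173.

[Obs26] L. Obster, *Fat Lie theory*, arXiv:2603.08176 (2026).
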